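\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\A}{\mathcal A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bJ}{\mathbb J}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Destroying Definable $\kappa$-Madness}

\medskip
\textbf{\small Abstract}

{\small We give a short proof of the theorem of Horowitz and Shelah that a Laver-indestructible supercompact $\kappa$ can be kept supercompact while forcing that no $\kappa$-mad family is $\Sigma^1_1(\kappa)$. Under $CH$ the same forcing eliminates these families for $\kappa=\aleph_1$, so their non-existence at some uncountable regular cardinal has no large cardinal strength.}
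\end{center}

\section*{Introduction}

No infinite mad family on $\omega$ is analytic. This is due to Mathias ([Ma]), and T\"ornquist later proved it by analysing a tree that projects to the family ([To]). We are concerned with the corresponding statement for an uncountable regular cardinal $\kappa$. Subsets of $\kappa$ are identified with their characteristic functions.

\textbf{Definition 1:} a. A family $\A\subseteq[\kappa]^\kappa$ is \emph{almost disjoint} if any two distinct members meet in a set of size $<\kappa$. It is \emph{$\kappa$-mad} if in addition $|\A|\ge\kappa$ and no larger almost disjoint family contains it. (The size requirement, implicit in [HwSh:1145], rules out trivial examples such as $\{\kappa\}$.)

b. For a tree $T\subseteq\bigcup_{i<\kappa}\kappa^i\times2^i$, let $\lim(T)$ consist of the pairs $(y,A)\in\kappa^\kappa\times2^\kappa$ all of whose proper initial segments are in $T$. Let $\A_T=\{A:\exists y\ (y,A)\in\lim(T)\}$. The sets of the form $\A_T$ are the $\Sigma^1_1(\kappa)$ sets.

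Starting from a supercompact cardinal, Horowitz and Shelah built a model in which no $\kappa$-mad family is $\Sigma^1_1(\kappa)$ ([HwSh:1145]). From the same assumption they later obtained a model of $ZF+DC_\kappa$ with no $\kappa$-mad families at all ([HwSh:1168]), by a construction that also yields the earlier theorem. At limits of measurable cardinals there are outright non-existence results ([LM], [Sc]), but these do not allow an arbitrary subset of $\kappa$ as a parameter.

Our Theorem 9 is the main theorem of [HwSh:1145] (Theorem 10 there):

\textbf{Main result:} Every Laver-indestructible supercompact cardinal $\kappa$ remains supercompact in some generic extension that has no $\Sigma^1_1(\kappa)$ $\kappa$-mad family.

The proof rests on Claim 8. It says that if an ultrafilter $U$ contains no member of a $\Sigma^1_1(\kappa)$ almost disjoint family, then even the members that the family acquires in a $(<\kappa)$-complete extension are disjoint from sets in $U$. Maximality plays no role in this, so it never has to be reflected to an intermediate model. Our forcing diagonalises all $\kappa$-complete filters at every step, so it refers to no particular family or measure. We thereby dispense with the normal measures, Rowbottom's theorem, elementary submodels and strong chain condition of [HwSh:1145], and with the generic iteration and the amalgamation of [HwSh:1168].

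The outline is still that of [HwSh:1145]: iterate Mathias-type forcing, find an ultrafilter that avoids the family, and interpret one name in two ways. Our ultrafilter is a coordinate-free form of the one used there. Forcing directly with an ultrafilter that avoids the family comes from [HwSh:1168], whose Claim 11 is the closest antecedent of our Claim 8. The sets $B_q$ in the proof of that claim already occur in [To].

After the main result we show that a generic Suslin tree can take the place of the ultrafilter when $\kappa=\aleph_1$ (Theorem 14). This proves the consistency statement of [HwSh:1145] relative to $ZFC$ alone and answers Question 2 of that paper. The proof of Theorem 9 does not depend on this addition.

\section*{Proof of the main result}

\textbf{Hypothesis 2:} $\kappa=\kappa^{<\kappa}$ is uncountable. All filters and ultrafilters on $\kappa$ are understood to be proper, to be $\kappa$-complete and to contain the co-bounded sets. In forcing, $p\le q$ means that $q$ is stronger.

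\textbf{Definition 3:} a. For a filter $F$ on $\kappa$, the conditions of $\bQ_F$ are the pairs $(u,X)$ with $u\in[\kappa]^{<\kappa}$ and $X\in F$. We call $u$ the \emph{stem}. Let $(u,X)\le(u',X')$ iff $u\subseteq u'\subseteq u\cup X$ and $X'\subseteq X$.

b. Let $(\bP_\alpha,\dot\bQ_\beta:\alpha\le\kappa^+,\beta<\kappa^+)$ be the $(<\kappa)$-support iteration in which $\dot\bQ_\beta$ is the $(<\kappa)$-support product of the forcings $\bQ_{\dot F_{\beta,j}}$, $j<\lambda_\beta$. Here the names $\dot F_{\beta,j}$ list, possibly with repetitions, all filters on $\kappa$ in $V^{\bP_\beta}$.

c. Let $\bP=\bP_{\kappa^+}$. For a generic $G\subseteq\bP$, let $G_\alpha=G\cap\bP_\alpha$.

\textbf{Observation 4:} Let $G\subseteq\bP$ be generic and $\alpha<\kappa^+$.

a. $\bP$ and $\bP_\alpha$ are $(<\kappa)$-directed closed, and $V[G]$ is an extension of $V[G_\alpha]$ by a $(<\kappa)$-complete forcing.

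b. For every filter $F$ of $V[G_\alpha]$ there is $v\in[\kappa]^\kappa$ in $V[G]$ such that $|v\setminus X|<\kappa$ for all $X\in F$.

\textbf{Proof:} a. Fewer than $\kappa$ conditions that form a directed subset of $\bQ_F$ have an upper bound: take the union of the stems and the intersection of the second coordinates. So each iterand is $(<\kappa)$-directed closed. The assertions are now the standard closure properties of $(<\kappa)$-support iterations of such forcings and of their quotients (see [Ba], [Cu]).

b. Let $v$ be the union of the stems in the $\bQ_F$-generic set added at stage $\alpha$. It is unbounded by density. For $X\in F$, the generic set contains some $(u,X')$ with $X'\subseteq X$, and then $v\subseteq u\cup X$. $\square$

\textbf{Claim 5:} a. $\bP$ is $\kappa^+$-c.c.

b. Suppose that in $V[G]$ the family $\A_T$ is almost disjoint and of size $\ge\kappa$. Then for some $\alpha<\kappa^+$ we have $T\in V[G_\alpha]$, and the same is true of $\A_T$ as computed in $V[G_\alpha]$.

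\textbf{Proof:} a. This is the usual argument for such iterations. By the stem of a condition in $\dot\bQ_\beta$ we mean the function that sends each $j$ in its support to the stem at $j$. By completeness, this function lies in $V$. Call $p\in\bP$ \emph{settled} if $p\rest\beta$ decides the stem of $p(\beta)$ for all $\beta\in\dom(p)$.

Settled conditions are dense. Given $p_0$, use completeness to choose $p_{n+1}\ge p_n$ so that $p_{n+1}\rest\beta$ decides the stem of $p_n(\beta)$ for all $\beta\in\dom(p_n)$. The upper bound of the $p_n$ formed by coordinatewise unions and intersections is settled.

The stems of a settled condition form a function of size $<\kappa$ from pairs $(\beta,j)$ into $[\kappa]^{<\kappa}$. By $\kappa^{<\kappa}=\kappa$ and the $\Delta$-system lemma, among any $\kappa^+$ settled conditions there are two whose functions agree on their common domain. These two are compatible: keep all the stems, and intersect the second coordinates wherever both are defined.

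b. Choose $\kappa$ members of $\lim(T)$ with distinct second coordinates. Together with $T$, they are coded by a subset of $\kappa$. By (a), this subset has a name that involves only $\kappa$ conditions, so it lies in some $V[G_\alpha]$. The family $\A_T$ of that model has size $\ge\kappa$ and is contained in the family $\A_T$ of $V[G]$. $\square$

We next record how a name for a member of $\A_T$ produces members in the ground model.

\textbf{Definition 6:} Let $T$ be a tree, let $\bR$ be a $(<\kappa)$-complete forcing, and suppose that $p\Vdash_\bR(\dot y,\dot A)\in\lim(T)$.

a. An increasing sequence $(p_i:i<\kappa)$ above $p$ is \emph{deciding} if each $p_{i+1}$ decides $(\dot y\rest i,\dot A\rest i)$. Its \emph{value} is the set of all $\xi$ such that some $p_i$ forces $\xi\in\dot A$.

b. Two conditions \emph{disagree} if, for some $\xi$, one forces $\xi\in\dot A$ and the other forces $\xi\notin\dot A$.

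\textbf{Observation 7:} In this situation, let $\A$ be $\A_T$ as computed in the ground model.

a. The value of a deciding sequence belongs to $\A$.

b. If $p\Vdash\dot A\notin\check\A$, then every $q\ge p$ has two extensions that disagree.

\textbf{Proof:} a. The decided pairs lie in $T$ and extend one another. Their union is a member of $\lim(T)$ whose second coordinate is the value.

b. Otherwise $q$ decides every statement ``$\xi\in\dot A$''. By completeness there is a deciding sequence above $q$. Then $q$ forces $\dot A$ to equal its value, which is in $\A$ by (a). $\square$

\textbf{Claim 8:} Suppose that $\A=\A_T$ is almost disjoint, $U$ is an ultrafilter on $\kappa$ with $U\cap\A=\emptyset$, and $\bR$ is $(<\kappa)$-complete. Then in $V^\bR$, every member of $\A_T$ is disjoint from some member of $U$.

\textbf{Proof:} If not, some $p$ forces that $(\dot y,\dot A)\in\lim(T)$ and that $\dot A$ meets every member of $U$. For $q\ge p$ let
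\[
B_q=\{\xi<\kappa:\text{ some extension of $q$ forces }\xi\in\dot A\}.
\]
As $q\Vdash\dot A\subseteq B_q$, the complement of $B_q$ is not in $U$. Hence $B_q\in U$.

The complement of each member of $\A$ is in $U$, so $p\Vdash\dot A\notin\check\A$. By Observation 7(b), there are $q_0,r_0\ge p$ that disagree. Continue them to deciding sequences $(q_i:i<\kappa)$ and $(r_i:i<\kappa)$, taking upper bounds at limit stages. Given $q_i$ and $r_i$, pick $\xi_i\ge i$ in $B_{q_i}\cap B_{r_i}\in U$. Then choose $q_{i+1}\ge q_i$ and $r_{i+1}\ge r_i$ that both force $\xi_i\in\dot A$ and decide $(\dot y\rest i,\dot A\rest i)$.

The two values belong to $\A$. They are distinct because $q_0$ and $r_0$ disagree, and both contain the unbounded set $\{\xi_i:i<\kappa\}$. This contradicts the almost disjointness of $\A$. $\square$

\textbf{Theorem 9:} Let $\kappa$ be supercompact and Laver-indestructible, that is, still supercompact after any $(<\kappa)$-directed closed forcing ([La]). Then in $V^\bP$, $\kappa$ is supercompact and no $\kappa$-mad family is $\Sigma^1_1(\kappa)$.

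\textbf{Proof:} By Observation 4(a), $\kappa$ is supercompact in $V[G]$ and in every $V[G_\alpha]$. Suppose that in $V[G]$ the family $\A_T$ is almost disjoint and of size $\ge\kappa$. Take $W=V[G_\alpha]$ as in Claim 5(b), and let $\A=\A_T^W$.

Work in $W$, where $\kappa$ is measurable. Fix an ultrafilter $D$ on $\kappa$, distinct sets $A_i\in\A$ for $i<\kappa$, and ultrafilters $D_i$ with $A_i\in D_i$. Then
\[
U=\{X\subseteq\kappa:\{i<\kappa:X\in D_i\}\in D\}
\]
is again an ultrafilter in the sense of Hypothesis 2. A set $A\in\A$ lies in $D_i$ only if $A=A_i$, so $U\cap\A=\emptyset$.

By Claim 8, applied in $W$, every member of $\A_T^{V[G]}$ is disjoint from a member of $U$. By Observation 4(b), some $v\in[\kappa]^\kappa$ in $V[G]$ is almost contained in every member of $U$. So $v$ meets each member of $\A_T^{V[G]}$ in a set of size $<\kappa$, and the family is not maximal. $\square$

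\section*{Removing the large cardinal}

\textbf{Hypothesis 10:} From now on $\kappa=\aleph_1$, so Hypothesis 2 amounts to $CH$.

We use Jech's forcing for adding a Suslin tree ([Je]), and Observation 12(b) is his sealing argument. The freedom to keep chosen branches alive at limit stages was exploited by Kunen in [Ku].

\textbf{Definition 11:} a. A condition in $\bJ$ is a countable nonempty $k\subseteq2^{<\omega_1}$ that is closed under initial segments and has a top level $h(k)<\omega_1$. This means that every node of $k$ extends to a node of $k$ of length $h(k)$, and none is longer. We also require that every node of length $<h(k)$ has both immediate successors in $k$. The order is end-extension, and $\dot S$ names the union of the generic set.

b. Let $\bR=\bJ*\dot\bR'$, where $\dot\bR'$ is any name for a $\sigma$-complete forcing. For $p\in\bR$, let $k_p$ be its first coordinate, and call $h(k_p)$ the \emph{height} of $p$.

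\textbf{Observation 12:} a. Let $(p_i:i<\delta)$ be increasing in $\bR$ with strictly increasing heights, where $\delta$ is a countable limit ordinal. Let $k=\bigcup_{i<\delta}k_{p_i}$. Every node of $k$ lies on a cofinal branch of $k$. If $Y$ is a countable set of cofinal branches that covers $k$, then the sequence has an upper bound $q$ with $k_q=k\cup Y$. In particular, $\bJ$ and $\bR$ are $\sigma$-complete.

b. $\bR$ forces that every uncountable $X\subseteq\dot S$ is \emph{dense above} some $s\in\dot S$, meaning that each node of $\dot S$ extending $s$ has an extension in $X$.

\textbf{Proof:} a. To find a cofinal branch through a node, climb through the top levels of a cofinal $\omega$-subsequence. The set $k\cup Y$ is a condition of $\bJ$ above every $k_{p_i}$. It forces the second coordinates to be increasing, and hence to have an upper bound.

b. Suppose $p$ forces that $\dot X\subseteq\dot S$ is dense above no node. Each $k_q$ is countable, so by bookkeeping we can build an increasing sequence $(p_n:n<\omega)$ above $p$, with strictly increasing heights, with the following property. Every $s\in k=\bigcup_nk_{p_n}$ has an extension $t_s\in k$ which some $p_n$ forces to have no extension in $\dot X$. Apply (a), letting $Y$ consist of one cofinal branch through each $t_s$. The resulting condition forces that every node of $\dot S\setminus k$ extends some $t_s$. So it forces that $\dot X\subseteq k$, a countable set. $\square$

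\textbf{Claim 13:} Suppose that $\A=\A_T$ is almost disjoint, and that some condition of $\bR$ forces $\A_T$ to have an uncountable member outside $\check\A$. Then in $V^\bR$ some uncountable $v\subseteq\omega_1$ has countable intersection with every member of $\A_T$.

\textbf{Proof:} Let $p$ force that $(\dot y,\dot A)\in\lim(T)$ and that $\dot A$ is uncountable and not in $\check\A$. Using completeness and Observation 7(b), choose $q_s\ge p$ and $a_s<\omega_1$ for $s\in2^{<\omega_1}$, by recursion on $\lh(s)$, such that:

a. $q_s\le q_t$ whenever $s\subseteq t$, and $q_s$ decides $(\dot y\rest\lh(s),\dot A\rest\lh(s))$.

b. $a_s\ge\lh(s)$ and $q_s\Vdash a_s\in\dot A$.

c. $q_{s^\frown0}$ and $q_{s^\frown1}$ disagree.

For $x\in2^{\omega_1}$, let $A_x\in\A$ be the value of $(q_{x\rest i}:i<\omega_1)$. The sets $A_x$ are pairwise distinct, and $a_s\in A_x$ whenever $s\subseteq x$. Let $\dot v$ name $\{a_s:s\in\dot S\}$, which is uncountable by (b).

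Suppose that some $r_0$ forces that $(\dot z,\dot B)\in\lim(T)$ and that $\dot B\cap\dot v$ is uncountable. By Observation 12(b), after extending $r_0$ we may fix $s\in k_{r_0}$ below the top level such that $r_0$ forces $\{t\in\dot S:a_t\in\dot B\}$ to be dense above $s$.

We build a deciding sequence $(r_i:i<\omega_1)$ for $(\dot z,\dot B)$ with strictly increasing heights. Along with it we build, for $l=0,1$, a chain $(t_i^l:i<\omega_1)$ with $t^l_i$ in the top level of $k_{r_i}$. Start with any $t^l_0\supseteq s^\frown l$.

At a successor stage, use density above $s$ to find $r_{i+1}\ge r_i$ and nodes $u_i^l\supseteq t_i^l$ in $k_{r_{i+1}}$ such that $r_{i+1}\Vdash a_{u_i^l}\in\dot B$ for $l=0,1$. We may assume that $r_{i+1}$ has greater height than $r_i$ and decides $(\dot z\rest i,\dot B\rest i)$. Let $t^l_{i+1}$ be a top node extending $u_i^l$. At a limit stage $i$, let $t_i^l=\bigcup_{j<i}t_j^l$ and apply Observation 12(a) with $t_i^0,t_i^1\in Y$.

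Let $B\in\A$ be the value of $(r_i:i<\omega_1)$, and let $x^l=\bigcup_it_i^l$. For every $i$ we have $a_{u_i^l}\ge i$ and $a_{u_i^l}\in B\cap A_{x^l}$. So $B$ has uncountable intersection with both $A_{x^0}$ and $A_{x^1}$. These are distinct members of $\A$, a contradiction. $\square$

\textbf{Theorem 14:} Assume $CH$ and let $\kappa=\aleph_1$. Then in $V^\bP$ no $\aleph_1$-mad family is $\Sigma^1_1(\aleph_1)$. In particular, this conclusion is consistent relative to $ZFC$.

\textbf{Proof:} Suppose that in $V[G]$ the family $\A_T$ is almost disjoint and uncountable. Take $W=V[G_\alpha]$ as in Claim 5(b), and let $\A=\A_T^W$.

Case I: $\A_T^{V[G]}=\A$. Countably many members of $\A$ have a union that meets any other member in a countable set. So in $W$, the complements of the members of $\A$ and the co-countable sets generate a filter. Observation 4(b) for this filter shows that $\A$ is not maximal in $V[G]$.

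Case II: $\A_T^{V[G]}\ne\A$. One factor of the iterand at stage $\alpha$ is $\bQ_F$ for the co-countable filter $F$. As $CH$ holds in $W$, both $\bQ_F$ and $\bJ$ are atomless $\sigma$-complete forcings of size $\aleph_1$ there. It is standard that every such forcing is equivalent to adding a Cohen subset of $\omega_1$ (see [Cu]), so the two are equivalent. The product of the other factors remains $\sigma$-complete after forcing with $\bQ_F$, and the rest of the iteration is $\sigma$-complete as well. Hence $V[G]$ is an extension of $W$ by a forcing $\bR$ as in Definition 11(b). Claim 13, applied in $W$, shows that $\A_T^{V[G]}$ is not maximal. $\square$

\section*{Open problems}

The arguments for Theorems 9 and 14 use the same forcing but opposite features of $\kappa$, a measure in one case and a Suslin tree in the other.

\textbf{Question 1:} Does $\bP$ eliminate the $\Sigma^1_1(\kappa)$ $\kappa$-mad families for every uncountable $\kappa=\kappa^{<\kappa}$?

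\textbf{Question 2:} Is one weakly compact cardinal enough for the consistency of a weakly compact $\kappa$ with no $\Sigma^1_1(\kappa)$ $\kappa$-mad family?

In view of [HwSh:1168], one may also ask about families of arbitrary complexity.

\textbf{Question 3:} Can the method of Claim 13 produce a model of $ZF+DC_{\aleph_1}$ with no $\aleph_1$-mad families, starting from $ZFC$ alone?

\section*{References}

Numbered statements in [HwSh:1145] and [HwSh:1168] are cited from the arXiv versions.

[Ba] James E. Baumgartner, Iterated forcing, in: Surveys in Set Theory, London Math. Soc. Lecture Note Ser. 87 (1983), 1--59

[Cu] James Cummings, Iterated forcing and elementary embeddings, in: Handbook of Set Theory, Springer (2010), 775--883

[HwSh:1145] Haim Horowitz and Saharon Shelah, $\kappa$-Madness and definability, Math. Log. Quart. \textbf{68} (2022), no. 3, 346--351, arXiv:1805.07048

[HwSh:1168] Haim Horowitz and Saharon Shelah, On the non-existence of $\kappa$-mad families, arXiv:1906.09538

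[Je] Thomas Jech, Non-provability of Souslin's hypothesis, Comment. Math. Univ. Carolinae \textbf{8} (1967), 291--305

[Ku] Kenneth Kunen, Saturated ideals, J. Symbolic Logic \textbf{43} (1978), 65--76

[La] Richard Laver, Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing, Israel J. Math. \textbf{29} (1978), 385--388

[LM] Philipp L\"ucke and Sandra M\"uller, $\Sigma_1$-definability at higher cardinals: Thin sets, almost disjoint families and long well-orders, arXiv:2110.01468

[Ma] A. R. D. Mathias, Happy families, Ann. Math. Logic \textbf{12} (1977), 59--111

[Sc] Farmer Schlutzenberg, Low level definability above large cardinals, arXiv:2401.01979

[To] Asger T\"ornquist, Definability and almost disjoint families, Adv. Math. \textbf{330} (2018), 61--73

\end{document}
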